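\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\ra}{\rightarrow}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cA}{\mathcal A}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Spinc}{\mathit{Spin}^c}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\hgt}{ht}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On the Circle-Equivariant Twisted $K$-Homology of Simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the twisted $K$-homology of a simply connected simple Lie group of rank $n$, which is finite, is the specialization at $q=1$ of a torsion-free group. For conjugation by the circle in the direction of the Weyl vector, the equivariant twisted $K$-homology is free on the exterior monomials in $n-1$ generators, over the quotient of the representation ring by an explicit product of cyclotomic polynomials. We show that these generators are carried by closed circle-invariant twisted $\Spinc$ manifolds that do not depend on the level, and that no group of higher rank preserves enough branes to carry all the charges.
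\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

We begin with three questions raised by the computation of the twisted $K$-homology of simple Lie groups. We then state our answers and outline the methods, which are the equivariant $K$-homology of loop spaces, the Weyl formula for quantum dimensions, and cycles on the 3-connected cover.

Throughout, $G$ is a compact, simple, simply connected Lie group of rank $n$, with maximal torus $T$, Coxeter number $h$, and dual Coxeter number $h^\vee$. We write $\tau(k)$ for the twisting given by a nonzero integer $k\in H^3(G;\Z)$, and call $k$ the level. Subgroups act on $G$ by conjugation, and $K$-theory is $\Z/2$-graded.

\subsection{Three Questions about Twisted $K$-Homology}

\subsubsection{The Cyclic Order}
Extending a computation of Hopkins for $SU(n)$, Douglas~\cite{D} proved that there is an isomorphism of groups
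$$K^{\tau(k)}_*(G)\cong\Lambda[x_1,\dots,x_{n-1}]\otimes\Z/c(G,k).$$
Braun~\cite{Br} derived the same answer from the theorem of Freed, Hopkins, and Teleman~\cite{FHT}, assuming that the Verlinde ring is a complete intersection. This is the group of D-brane charges in the Wess--Zumino--Witten model on $G$ \cite{FS,MMS}. Douglas expressed $c(G,k)$ as a greatest common divisor for the classical groups and $G_2$. Closed formulas for all $G$, supported in part by numerical evidence, appear in~\cite{BDR,Br}; see also~\cite{BR,R}. Since the charge group is finite, it is invisible to the Chern character. Is it the shadow of a torsion-free group, in which charges can be computed by characters?

\subsubsection{The Missing Branes}
Branes wrapped on conjugacy classes carry only multiples of the unit, and so account for one of the $2^{n-1}$ cyclic summands. Maldacena, Moore, and Seiberg~\cite{MMS} discuss the second summand for $SU(3)$, and Gaberdiel, Gannon, and Roggenkamp~\cite{GGR} propose boundary states for the other summands for $SU(n)$. Douglas~\cite[\S5.3]{D} asks for twisted $\Spinc$ manifolds representing the generators $x_i$. He gives a candidate for $SU(3)$, which depends on the level and on a choice of nullbordism. At a fixed level, general theory guarantees that some geometric cycles exist~\cite{Kh,W}. It does not say which cycles are the generators or how they vary with the level.

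\subsubsection{Symmetry}
The $G$-equivariant and $T$-equivariant twisted $K$-homology of $G$ are generated by the unit~\cite{FHT}. A brane carrying any other charge must therefore break the symmetry under $T$. How much symmetry can it keep?

\subsection{Results}

Let $r\in\{1,2,3\}$ be the ratio of the squared lengths of the longest and shortest roots. Let $\lb\,,\rb$ be the invariant form in which the shortest roots have square $2$, and let $\rho$ be the Weyl vector. Let $S$ be a circle, with representation ring $R=\Z[v^{\pm1}]$, and put $q=v^2$. We map $S$ to $T$ so that
$$e^\lambda|_S=v^{\lb\lambda,2\rho\rb}.$$
The restriction to $S$ of a character of $G$ is its quantum dimension.

For a root $\alpha$ put $a(\alpha)=\lb\rho,\alpha\rb$. Call a positive integer \emph{singular} if it divides some $a(\alpha)$, and \emph{regular} otherwise. With $\varphi_e$ the $e$-th cyclotomic polynomial, set
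$$C_k=\prod_{e\mid rk,\ e\text{ regular}}\varphi_e(q).$$
For simply laced $G$, the product is over the divisors $e\ge h$ of $k$.

\begin{theorem}\label{main}
The $S$-equivariant twisted $K$-homology $K^{S,\tau(k)}_*(G)$ is a free module over $R/(C_k)$. It has a basis consisting of the Pontryagin products $x_{i_1}\cdots x_{i_j}$, $i_1<\dots<i_j$, of $n-1$ odd classes:
$$K^{S,\tau(k)}_*(G)\cong\Lambda[x_1,\dots,x_{n-1}]\otimes R/(C_k).$$
In particular it is torsion-free. Forgetting the action gives an isomorphism
$$K^{S,\tau(k)}_*(G)/(v-1)\cong K^{\tau(k)}_*(G).$$
\end{theorem}

\noindent The proof is in section~\ref{secproof}. The symbol $\Lambda$ describes the module structure only; we do not determine the squares of the $x_i$.

Thus every torsion charge lifts to an equivariant one. An equivariant charge is determined by localization at the fixed torus $T\subset G$, because the Euler classes $1-q^{a(\alpha)}$ are not zero divisors in $R/(C_k)$. Setting $q=1$ gives, for $k>0$,
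$$c(G,k)=C_k(1)=\frac{rk}{\gcd\big(rk,\ \lcm_{\alpha>0}a(\alpha)\big)}.$$
This recovers the formulas of~\cite{BDR,Br}, including their exceptional power of $2$ in type $C$.

\begin{theorem}\label{branes}
There are closed odd-dimensional $\Spinc$ $S$-manifolds $M_1,\dots,M_{n-1}$, each equipped with an $S$-vector bundle, an equivariant map to $G$, and an equivariant trivialization of the pullback of $\tau(1)$, whose classes can be taken as $x_1,\dots,x_{n-1}$ at every level $k$ simultaneously.

If the action is forgotten, the $M_i$ can be replaced by closed stably complex manifolds with trivial line bundle, again independent of $k$. The exterior generators of $K_*^{\tau(k)}(G)$ are therefore fundamental classes of twisted $\Spinc$ structures on one fixed set of manifolds over $G$.
\end{theorem}

\noindent This is proved in section~\ref{seccycles}. The rank of the symmetry group cannot be increased.

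\begin{theorem}\label{symm}
Let $H\subset G$ be a closed connected subgroup of rank $m$. The image of $K^{H,\tau(k)}_*(G)$ in $K_*^{\tau(k)}(G)$ is contained in the span of the products of at most $n-m$ of the $x_i$. If $m\ge2$ and $c(G,k)>1$, no $H$-invariant brane carries the charge $x_1\cdots x_{n-1}$.
\end{theorem}

\noindent The proof is in section~\ref{secsymm}.

For the unitary groups the manifolds can be written down. Identify $\C^{n+1}$ with the polynomials of degree at most $n$, and $\CP^i$ with the lines of polynomials of degree at most $i$. For a line $f$ and $z\in S^1$, let $\sigma_f(z)$ act as $z$ on $f$ and as the identity on $f^\perp$. Put $\gamma_f=\sigma_f\sigma_1^{-1}\in\Omega SU(n+1)$. For $a,b\ge1$ with $a+b\le n$, define
$$M_{a,b}=S^1\times\CP^a\times\CP^b\ra SU(n+1),\qquad (z,f,g)\mapsto\gamma_{fg}(z)\,\gamma_f(z)^{-1}\gamma_g(z)^{-1}.$$

\begin{propos}\label{unitary}
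For $2\le i\le n$ choose integers $u_{i,a}$ with $\sum_{0<a<i} u_{i,a}\binom ia=\gcd_{0<a<i}\binom ia$. At every level, the $(2i+1)$-dimensional manifolds $\sum_a u_{i,a}M_{a,i-a}$ represent exterior generators of $K_*^{\tau(k)}(SU(n+1))$. For $SU(3)$ the generator is carried by a $5$-sphere.
\end{propos}

\noindent This is proved in section~\ref{secunitary}. In section~\ref{secsp} we show that the conjecture of~\cite[\S4.3]{D}, on generators for $K_0(\Omega Sp(n))$, is false for $n\ge3$.

These results have limits. For general $G$ we give explicit $K$-homology cycles, but the manifolds carrying them come from a representability theorem. Our branes are geometric cycles, and we do not claim that they define conformal boundary conditions. We also do not compute the full twisted $\Spinc$ bordism group.

\subsection{Techniques and Overview}

We use an equivariant form of the twisted Rothenberg--Steenrod spectral sequence of Hopkins and Douglas. Section~\ref{secloop} shows that the equivariant $K$-homology of $\Omega G$ is smooth, so that the $E^2$ term is locally the homology of a Koszul complex on $n$ elements. Over $\C$ the spectrum of this ring was described by Bezrukavnikov, Finkelberg, and Mirkovi\'c~\cite{BFM}. The picture of the Verlinde algebra as the intersection of two sections of it is due to Teleman~\cite{T}.

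The heart of the paper is section~\ref{secideal}, where we prove that the restrictions of these $n$ elements to $S$ generate the principal ideal $(C_k)$. At the difficult maximal ideals of $R$, we find a weight on an affine wall whose quantum dimension is a local generator.

In section~\ref{sectors} we compute the $E^2$ term and show that its generators come from a lattice independent of $k$. In section~\ref{secgeom} we lift that lattice to the $K$-homology of the 3-connected cover of $G$, which plays the role of the principal bundle in Khorami's universal coefficient theorem~\cite{Kh}. The manifolds $M_{a,b}$ are modelled on the map $\CP^\infty\times\CP^\infty\ra BSU$ used by Ando, Hopkins, and Strickland~\cite{AHS}.

\section{The Equivariant Rothenberg--Steenrod Spectral Sequence}\label{secloop}

\subsection{Roots and Regular Elements}

Let $\Phi$ be the root system, $W$ the Weyl group, $P$ the weight lattice, and $\theta$ the highest root. Put $(\,,)=\lb\,,\rb/r$, and use this form to identify the coroot lattice $Q^\vee$ with the span of the long roots in $P$. If $r=1$ all roots count as long. Put $d_\alpha=r$ for long roots and $d_\alpha=1$ for short roots. Then
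$$\lb\lambda,\alpha\rb=d_\alpha\lambda(\alpha^\vee),\qquad a(\alpha)=d_\alpha\hgt(\alpha^\vee),\qquad e^\alpha|_S=q^{a(\alpha)}.$$
The heights of the positive coroots take every value from $1$ to $h-1$. The largest value of $a$ is $a(\theta)=r(h^\vee-1)$, so $h\le rh^\vee$.

Let $F_k=\{x\in T: e^{k\lambda}(x)=1\text{ for all }\lambda\in Q^\vee\}$, and let $F_k^{\reg}$ be its set of regular elements. We use three standard consequences of the description of conjugacy classes by the alcove.
\begin{enumerate}
\item[(R1)] $F_k^{\reg}$ is nonempty only if $|k|\ge h^\vee$.
\item[(R2)] If $x$ is regular and $x^e$ is central for a positive integer $e$, then $e\ge h$.
\item[(R3)] \cite{BdS} Let $\Sigma$ be an irreducible root system and $s:\Z\Sigma\ra\mathbb R/\Z$ a homomorphism such that $\Psi=\Sigma\cap\ker s$ has full rank. Then $s$ is conjugate to a vertex of the alcove. Let $N$ be the mark of that vertex. Then $s$ has order $N$, the index $[\Z\Sigma:\Z\Psi]$ is $N$, and $[\Z\Sigma^\vee:\Z\Psi^\vee]$ divides $N$.
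\end{enumerate}

\begin{lemma}\label{regular}
If $r\nmid e$, then $e$ is regular if and only if $e\ge h$. If $r\mid e$, then $e$ is regular if and only if $e\ge rh^\vee$.
\end{lemma}

\begin{proof}
In the first case $e$ is prime to $r$, so $e$ divides $a(\alpha)$ exactly when it divides $\hgt(\alpha^\vee)$. In the second case, $e\ge rh^\vee$ implies $e>a(\theta)$, so $e$ is regular. Conversely, if $e$ is regular, a point of $S$ at which $q$ has order $e$ maps into $F^{\reg}_{e/r}$, and (R1) applies.
\end{proof}

\subsection{The $K$-Homology of the Loop Space}

For a torus $H$ mapping to $T$, put $B_H=K_0^H(\Omega G)$. The inclusion of the polynomial loops in $\Omega G$ is an equivalence on all fixed sets~\cite[Ch.~8]{PS}, and the polynomial loops have a $T$-equivariant decomposition into Schubert cells. So $K_1^H(\Omega G)=0$, and $B_H=B_T\otimes_{R(T)}R(H)$ is a free $R(H)$-module.

The $T$-fixed loops are the elements $\lambda\in Q^\vee$; write $t^\lambda$ for their classes. Put $\Delta=\prod_{\alpha>0}(1-e^\alpha)$. Localization gives
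$$B_T\subset B_T[\Delta^{-1}]=R(T)[\Delta^{-1}][Q^\vee],$$
and $B_T$ is a commutative Hopf algebra. Let $L$ be the generating equivariant line bundle on $\Omega G$. Pairing with $L^k$ defines algebra maps
$$\tau^k:B_H\ra R(H),\qquad \tau^k(t^\lambda)=e^{k\lambda}.$$
The map $\tau^0$ is the augmentation, and we write $I_H$ for its kernel.

\begin{propos}\label{smooth}
The $R(T)$-algebra $B_T$ is smooth of relative dimension $n$.
\end{propos}

\begin{proof}
It is flat, so we need to show that it is finitely generated and that its geometric fibres are smooth of dimension $n$.

\emph{Finite generation.} The group $W$ acts on the coefficients and the exponents of $R(T)[\Delta^{-1}][Q^\vee]$, and the affine reflection acts as $s_0=t^\theta s_\theta$. Put
$$\partial_\alpha=(1-e^\alpha)^{-1}(1-s_\alpha),\qquad\partial_0=(1-e^{-\theta})^{-1}(1-s_0).$$
By~\cite{KK,LSS}, $B_T$ is the smallest $R(T)$-submodule that contains $1$ and is stable under $\partial_0$ and the $\partial_\alpha$.

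Let $X$ be a $G$-stable Schubert variety of positive dimension, and let $B'$ be the subalgebra generated by the finitely generated module $K_0^T(X)$. That module is stable under $W$ and the $\partial_\alpha$, and by the Leibniz rule so is $B'$. Since $X$ contains the Schubert curve, $B'$ contains $t^\theta$ and $\partial_0(1)$. The identity $\partial_0f=\partial_0(1)f+t^\theta\partial_{-\theta}f$ now shows that $B'$ is stable under $\partial_0$. Hence $B'=B_T$.

\emph{The fibres at the identity of $T$.} Here the ring is $K_0(\Omega G)$ tensored with a field. Douglas~\cite[\S\S3.1, 3.2, 4.4]{D}, using work of Clarke and Duckworth, presents $K_0(\Omega G)$ by $n+j$ generators in the augmentation ideal and $j$ relations. For $SU(n+1)$ and $Sp(n)$ there are no relations. For the exceptional groups the linear parts of the relations are, up to sign, an initial segment of the list
$$a+2b,\quad 2b+3c,\quad b-2d,\quad 4d+5e.$$
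The maximal minors of this list are $60,30,20,15,12$ up to sign. For the spin groups the linear parts have the form $2a_{2i}+(\text{odd})\,a_{2i-1}+(\text{terms of lower index})$. In every case the linear parts are independent modulo each prime. The group scheme is therefore smooth of dimension $n$ at the identity, and hence everywhere.

\emph{The other fibres.} Let $x:R(T)\ra\kappa$ be a map to an algebraically closed field of characteristic $p\ge0$. Let $A\subset T$ be the subgroup whose character group is the image of $P$ in $\kappa^\times$. This group is topologically cyclic, so its centralizer $Z$ is connected. Segal's localization theorem~\cite{S} gives
\begin{equation}\label{fibre}
B_T\otimes_x\kappa\cong K_0(\Omega Z)\otimes\kappa .
\end{equation}

Let $\Psi$ be the root system of $Z$, and put $\Sigma=\Phi\cap\Q\Psi$. The torsion subgroup of $\pi_1Z$ is $\Z\Sigma^\vee/\Z\Psi^\vee$. Apply (R3) to a topological generator of $A$ and to each component of $\Sigma$. Each mark $N$ that occurs is the order of a finite subgroup of $\kappa^\times$. So $\pi_1Z$ has no $p$-torsion.

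The ring \eqref{fibre} is graded by $\pi_1Z$ and has a unit in each degree. Its degree zero part is the tensor product of the rings $K_0(\Omega Z_i)\otimes\kappa$, where the $Z_i$ are the simply connected simple factors of $Z$. Its spectrum is thus a torsor under the smooth diagonalizable group with character group $\pi_1Z$, over a base that is smooth by the previous step. The dimensions add up to $n$.
\end{proof}

\subsection{The Twisting Ideal and the Spectral Sequence}

Put $\fa_k=\tau^k(I_T)\subset R(T)$, and let $R(H)_\tau$ denote $R(H)$ with the $B_H$-module structure given by $\tau^k$. Consider the algebra
$$\Tor^{B_H}(R(H),R(H)_\tau),$$
in which the first module is given by $\tau^0$. It is killed by $\fa_k$. At a prime of $R(H)$ containing $\fa_kR(H)$, the sections $\tau^0$ and $\tau^k$ pass through the same point. By Proposition~\ref{smooth}, $I_H$ is generated near that point by a regular sequence $f_1,\dots,f_n$. So $\fa_kR(H)$ is locally generated by $\tau^k(f_1),\dots,\tau^k(f_n)$, and the $\Tor$ algebra is locally the Koszul homology of these $n$ elements.

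The next statement is a form of the Freed--Hopkins--Teleman theorem for $T$.

\begin{propos}\label{ideal}
The ring $R(T)/\fa_k$ is a free $\Z$-module of finite rank, and $\fa_k$ is the ideal of all elements of $R(T)$ that vanish on $F_k^{\reg}$.
\end{propos}

\begin{proof}
The ideal contains $e^{k\lambda}-1$ for $\lambda\in Q^\vee$, so the quotient is finite over $\Z$. Localize at a maximal ideal containing $\fa_k$, of residue characteristic $p$. The prime $p$ and the $n$ local generators of $\fa_k$ form a system of parameters in a regular local ring of dimension $n+1$. They are therefore a regular sequence, and the quotient is torsion-free.

Its complexification is a quotient of the ring of functions on $F_k$, so it remains to find the points $x\in F_k$ at which $\tau^k=\tau^0$. We use \eqref{fibre}. If $x$ is regular, the fibre is $\C[Q^\vee]$ and the two maps agree. Otherwise $Z$ contains a root subgroup $SU(2)$. Then $L^k$ has nonzero degree on $S^2\subset\Omega SU(2)$, and the two maps differ on the class of this sphere.
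\end{proof}

The twisting comes from a class in $H^4(BG;\Z)$. So the map classifying $L^k$ is an equivariant double loop map, and the equivariant twisted $K$-homology of $G$ has a Pontryagin product. Filter the bar construction $B\Omega G$ by skeleta, as in~\cite[\S2.2]{D}. Since $B_H$ is even and free, we obtain a spectral sequence of algebras
\begin{equation}\label{ss}
E^2=\Tor^{B_H}(R(H),R(H)_\tau)\ \Longrightarrow\ K_*^{H,\tau(k)}(G),
\end{equation}
natural in $H$. To identify the abutment, note that the centralizers of topologically cyclic subgroups are connected. So $B\Omega G\ra G$ is an equivalence on the fixed sets of these subgroups, and by Segal's localization theorem it induces an isomorphism on equivariant twisted $K$-homology.

\section{Quantum Dimensions and the Cyclotomic Order}\label{secideal}

This section determines the restriction of the twisting ideal to $S$.

\begin{theorem}\label{principal}
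The image of $\fa_k$ in $R$ generates the principal ideal $(C_k)$.
\end{theorem}

\subsection{Weights on a Single Wall}

\begin{lemma}\label{wall}
Let $\Sigma$ be a reduced root system, $p$ a prime, and $m$ a positive integer. Let $f:\Z\Sigma\ra\Z$ be a homomorphism with $0<|f(\alpha)|<pm$ for all $\alpha\in\Sigma$. Let $\beta$ be a simple root of
$$\Psi=\{\alpha\in\Sigma: m\mid f(\alpha)\},$$
for the order defined by $f$, and let $K$ be a multiple of $pm$. Then there is a homomorphism $g:\Z\Sigma\ra\Z$ such that $(f+mg)(\beta)=K$ and $pm\nmid(f+mg)(\alpha)$ for all roots $\alpha\ne\pm\beta$.
\end{lemma}

\begin{proof}
We first show that $\Z\Sigma/\Z\Psi$ has no $p$-torsion. The subsystem $\Sigma\cap\Q\Psi$ spans a direct summand of $\Z\Sigma$. Passing to its components, we may assume that $\Sigma$ is irreducible and $\Psi$ has full rank.

Apply (R3) to $f/m$, and suppose that the index $N$ is divisible by $p$. The functional $Nf/m$ takes nonzero integer values on the roots. Its value on the highest root is therefore at least $h(\Sigma)-1$, and it is less than $pN$. So $h(\Sigma)\le pN$.

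The marks are all $1$ in type $A$. They are at most $2$ in types $B$, $C$, and $D$, where $h\ge6$ except for $B_2$. For $G_2,F_4,E_6,E_7,E_8$ the largest marks are $3,4,3,4,6$, and the Coxeter numbers are $6,12,12,18,30$. The conditions $p\mid N$ and $h(\Sigma)\le pN$ thus leave only two cases: $B_2$ with $p=N=2$, and $G_2$ with $p=N=3$.

In these cases $\Psi$ is the system of long roots, of type $A_1\times A_1$ or $A_2$. The bound $f/m<p$ forces $f/m=1$ on its simple roots $\beta_1,\beta_2$. But then $f/m=1$ on the short root $(\beta_1+\beta_2)/2$ or $(2\beta_1+\beta_2)/3$, so this short root lies in $\Psi$. This contradiction proves the claim.

The simple roots $\beta=\beta_1,\dots,\beta_s$ of $\Psi$ are therefore independent in $\Z\Sigma/p\Z\Sigma$. Also $\beta$ belongs to a basis of $\Z\Sigma$. So we can choose $g$ with
$$(f+mg)(\beta)=K,\qquad (f+mg)(\beta_i)\equiv m\pmod{pm}\quad(i>1).$$
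If $\alpha\notin\Psi$, then $(f+mg)(\alpha)$ is not divisible by $m$. If $\alpha=\sum n_i\beta_i$ is a positive root of $\Psi$ other than $\beta$, then $(f+mg)(\alpha)/m$ is congruent modulo $p$ to $\sum_{i>1}n_i$. This sum is positive, and it is at most $f(\alpha)/m<p$.
\end{proof}

\begin{lemma}\label{weight}
Suppose that $m$ is singular, $pm$ is regular, and $pm\mid rk$. Then there are a weight $\mu$ and a positive root $\beta$ such that
\begin{enumerate}
\item $\lb\mu,\alpha\rb\equiv a(\alpha)\pmod m$ for every root $\alpha$;
\item $\lb\mu,\beta\rb=rk$;
\item $pm\nmid\lb\mu,\alpha\rb$ for every root $\alpha\ne\pm\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $r\mid m$. By Lemma~\ref{regular}, $pm\ge rh^\vee>a(\theta)$. Apply Lemma~\ref{wall} with $\Sigma=\Phi$, $f=a$, and $K=rk$. The system $\Psi$ is nonempty because $m$ is singular. Since every $d_\alpha$ divides $m$, there is a weight $\mu$ with $\lb\mu,\alpha\rb=a(\alpha)+mg(\alpha)$, and it has the required properties.

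Suppose next that $r\nmid m$, so that $m$ is prime to $r$. By Lemma~\ref{regular}, $pm\ge h$. Take $\Sigma=\Phi^\vee$ and $f=\hgt$. Then $\Psi$ consists of the coroots $\alpha^\vee$ with $m\mid a(\alpha)$, and it is nonempty. For these roots $d_\alpha$ is prime to $pm$. Indeed, this could fail only if $p=r$ and $\alpha$ is long, and then the regular integer $pm$ would divide $a(\alpha)$.

We may therefore apply Lemma~\ref{wall} to a simple root $\beta^\vee$ of $\Psi$, with $K=rk/d_\beta$. It gives an element $g\in\Hom(Q^\vee,\Z)=P$. Put $\mu=\rho+mg$. Then $\lb\mu,\alpha\rb=d_\alpha\,(f+mg)(\alpha^\vee)$, from which (1) and (2) follow. Property (3) holds for $\alpha^\vee\in\Psi$ because $d_\alpha$ is prime to $pm$, and for the other roots by (1).
\end{proof}

\subsection{Proof of Theorem~\ref{principal}}

Every root $v$ of $C_k$ is a point of $S$ that maps into $F_k^{\reg}$. The polynomial $C_k$ is monic in $v$ and has distinct roots, so Proposition~\ref{ideal} gives $\fa_kR\subset(C_k)$.

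For the opposite inclusion, fix a maximal ideal $\fm\subset R$. Its residue field is finite. Let $p$ be the characteristic and $d$ the order of $q$ in that field. Call $e$ \emph{relevant} if $e=dp^j$ for some $j\ge0$; these are the integers with $\varphi_e(q)\in\fm$. Up to a unit of $R_\fm$, the element $C_k$ is the product of the $\varphi_e(q)$ over the relevant regular divisors $e$ of $rk$. We need an element of $\fa_kR$ that is a unit multiple of $C_k$ in $R_\fm$. Note that
$$q^{rk}-1\in\fa_kR,$$
since this is the restriction of $e^{k\alpha}-1$ for a long simple root $\alpha$.

\emph{Case 1: no relevant regular integer divides $rk$.} We must show that $\fa_kR\not\subset\fm$, so suppose the contrary. Then $d\mid rk$. By Proposition~\ref{ideal}, the map $R(T)\ra R/\fm$ is the reduction, at a prime above $p$, of evaluation at a point $y\in F_k^{\reg}$. Write $y=y'u$, where $y'$ has order prime to $p$ and $u$ has $p$-power order. Both factors lie in $F_k$, and the order of $e^\alpha(y')$ is the order of $q^{a(\alpha)}$ in $R/\fm$. Let $p^j$ be the exact power of $p$ dividing $rk$, and put $e=dp^j$. This is a relevant divisor of $rk$.

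Suppose $r\nmid e$. For every root $\alpha$ we have $r\alpha\in Q^\vee$, so $e^\alpha(u)$ has order dividing $p^j$. Also $e^\alpha(y')$ has order dividing $d$. So $y^e$ is central, and (R2) gives $e\ge h$.

Suppose $r\mid e$. For long $\alpha$ we have $r\mid a(\alpha)$, so $y'\in F_{e/r}$. The integers $e/r$ and $k$ have the same $p$-part, so $u\in F_{e/r}$. Then (R1) gives $e\ge rh^\vee$.

Either way $e$ is regular by Lemma~\ref{regular}, a contradiction.

\emph{Case 2: $d$ is regular and divides $rk$.} Then every relevant integer is regular, and $q^{rk}-1$ is the required element.

\emph{Case 3: $d$ is singular, and some relevant regular integer divides $rk$.} Let $m$ be the largest relevant singular integer. Then $pm$ is regular and divides $rk$. Take $\mu$ and $\beta$ from Lemma~\ref{weight}, and consider the virtual character
$$\chi=\frac{\sum_w\det(w)e^{w\mu}}{\sum_w\det(w)e^{w\rho}}\in R(T).$$
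Property (2) says that $s_\beta\mu=\mu-k\beta^\vee$. So the numerator vanishes on $F_k$, and $\chi\in\fa_k$ by Proposition~\ref{ideal}. By the Weyl denominator formula, up to a power of $v$,
$$\chi|_S=\prod_{\alpha>0}\frac{q^{\lb\mu,\alpha\rb}-1}{q^{a(\alpha)}-1}.$$

We count the exponent of $\varphi_e(q)$ in this product, for relevant $e$. If $e\mid m$, it is zero by property (1). If $pm\mid e$, the denominator contributes nothing, because $e$ is regular. By properties (2) and (3), the numerator then contributes $1$ if $e\mid rk$, and $0$ otherwise. So $\chi|_S$ is a unit multiple of $C_k$ in $R_\fm$. \hfill$\Box$

\section{The $\Tor$ Calculation}\label{sectors}

\subsection{A Lattice Independent of the Level}\label{seclattice}

Put $U=I_S/I_S^2$, and write $df\in U$ for the class of $f\in I_S$. By Proposition~\ref{smooth}, $U$ is projective of rank $n$ over $R$. Theorem~\ref{principal} gives a surjection
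$$\ell_k:U/C_kU\ra R/(C_k),\qquad df\mapsto\tau^k(f)/C_k .$$

\begin{lemma}\label{tor}
The module $\Tor_1^{B_S}(R,R_\tau)$ is projective of rank $n-1$ over $R/(C_k)$, and the whole $\Tor$ algebra is its exterior algebra. Sending the class of an element $f\in I_S\cap\ker\tau^k$ to $df$ identifies $\Tor_1$ with $\ker\ell_k$.
\end{lemma}

\begin{proof}
We may work at a prime containing $C_k$. The local generators $\tau^k(f_1),\dots,\tau^k(f_n)$ of $(C_k)$ include a unit multiple of $C_k$. After an $R$-linear change of the $f_i$, we have $\tau^k(f_1)=C_k$ and $\tau^k(f_i)=0$ for $i>1$. As $C_k$ is not a zero divisor, the Koszul homology is the exterior algebra over $R/(C_k)$ on the classes of $f_2,\dots,f_n$. Their images $df_2,\dots,df_n$ are a basis of $\ker\ell_k$.
\end{proof}

We now compare the different levels. Let $\cA$ be the ring of functions $\Z\ra R$ that satisfy a linear recurrence whose characteristic polynomial is a product of factors $X-v^j$. Such a polynomial is monic and has unit constant term. So a function $\Z\ra\Q(v)$ satisfying such a recurrence lies in $\cA$ as soon as its values at the positive integers lie in $R$.

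Let $D$ be the product of the $\varphi_e(q)$ over all singular $e$. Let $E_k$ be the product over the singular $e$ that do not divide $rk$. Then $q^{rk}-1$ is a unit multiple of $C_kD/E_k$.

The element $E_k$ is invertible modulo $C_k$. Indeed, two cyclotomic polynomials generate the unit ideal unless one index divides the other. A regular integer cannot divide a singular one, and an integer that does not divide $rk$ cannot divide one that does.

For $f\in I_S$ write $f=\sum c_\lambda t^\lambda$ with $c_\lambda\in R[\Delta^{-1}]$, and put $F(y)=\sum c_\lambda y^{(\lambda,\rho)}$. This is a Laurent polynomial with $F(1)=0$ and $F(q^{rk})=\tau^k(f)$. For every integer $k$, including $0$, define
$$f^\flat(k)=D\cdot\left.\frac{F(y)}{y-1}\right|_{y=q^{rk}} .$$
For $k\ne0$ we have
\begin{equation}\label{flat}
f^\flat(k)=(\text{unit})\cdot E_k\,\tau^k(f)/C_k,
\end{equation}
where the unit does not depend on $f$. These values lie in $R$, so $f^\flat\in\cA$. If $f\in I_S^2$, then $F$ has a double zero at $y=1$. We can therefore define an $R$-linear map
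$$\ell:U\ra R,\qquad \ell(df)=f^\flat(0).$$

\begin{propos}\label{lattice}
For every $f\in I_S$ and every $k\neq0$,
\begin{equation}\label{cong}
f^\flat(k)\equiv\ell(df)\pmod{C_k}.
\end{equation}
The map $\ell$ is surjective, its kernel $U_0$ is free of rank $n-1$, and $\ker\ell_k=U_0/C_kU_0$ for every $k$.
\end{propos}

\begin{proof}
At a root of $C_k$ we have $\Delta\ne0$ and $q^{rk}=1$. So the element $f^\flat(k)-f^\flat(0)$ of $R$ vanishes at every such root, which proves \eqref{cong}. Together with \eqref{flat}, this shows that the reduction of $\ell$ modulo $C_k$ is a unit multiple of $\ell_k$, and so is surjective.

Every maximal ideal of $R$ contains some $C_k$: in the notation of the last section, take $k=dp^j$ with $j$ large. Hence $\ell$ is surjective. Its kernel is a direct summand of $U$, with reduction $\ker\ell_k$. Finitely generated projective modules over $\Z[v^{\pm1}]$ are free~\cite{Sw}.
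\end{proof}

\subsection{Proof of Theorem~\ref{main}}\label{secproof}

By Lemma~\ref{tor} and Proposition~\ref{lattice}, the spectral sequence \eqref{ss} for $S$ has
$$E^2=\Lambda^*(U_0)\otimes_RR/(C_k).$$
This algebra is generated in filtrations $0$ and $1$, where the differentials vanish. So the spectral sequence collapses.

The bottom filtration is the subring $R/(C_k)$ of the abutment. Thus $C_k$ kills the unit, and the whole ring is an algebra over $R/(C_k)$. Choose a basis $\xi_1,\dots,\xi_{n-1}$ of $U_0$, and let $x_i$ be the odd class of filtration $1$ corresponding to $\xi_i$. The increasing products of the $x_i$ give a basis of the associated graded module over $R/(C_k)$. They are therefore a basis of the module itself.

The Gysin sequence of the standard representation of $S$ is a long exact sequence made of multiplication by $v-1$ and the forgetful map. The integer $1$ is singular, so $C_k(1)\ne0$ and $v-1$ is not a zero divisor in $R/(C_k)$. The forgetful map is therefore surjective, with kernel the multiples of $v-1$. \hfill$\Box$

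\medskip
The same Koszul computation applies to the trivial group. It shows that $c(G,k)=C_k(1)$, and that the $j$-th stage of the nonequivariant filtration is spanned by the products of at most $j$ of the $x_i$. The value $\varphi_e(1)$ is $p$ if $e>1$ is a power of the prime $p$, and is $1$ for all other $e>1$. This gives the formula for $c(G,k)$ in the introduction.

When $G$ is simply laced, $S$ is a maximal torus of the principal $SU(2)$. The $S$-equivariant theory is obtained from the $SU(2)$-equivariant one by extension of scalars. So in this case every charge lifts to the $SU(2)$-equivariant theory as well.

\subsection{Proof of Theorem~\ref{symm}}\label{secsymm}

The forgetful map factors through a maximal torus of $H$, so we may assume that $H\subset T$. The ring $R(H)$ is regular of dimension $m+1$, and $R(H)/\fa_kR(H)$ is finite over $\Z$. So the ideal $\fa_kR(H)$ has grade at least $m$. The Koszul homology of $n$ generators of such an ideal vanishes in degrees above $n-m$.

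The $E^2$ term of \eqref{ss} therefore vanishes above filtration $n-m$, and every class in $K_*^{H,\tau(k)}(G)$ has filtration at most $n-m$. The forgetful map preserves the filtration, and we have just described the nonequivariant filtration. Finally, an $H$-invariant brane defines a class in $K_*^{H,\tau(k)}(G)$. \hfill$\Box$

\section{Twisted $\Spinc$ Manifolds and the Exterior Generators}\label{secgeom}

\subsection{Cycles on the 3-Connected Cover}\label{seccycles}

Let $\mathcal H$ be a Hilbert space representation of $S$ containing every character infinitely often. The projective space $\mathbb P(\mathcal H)$ classifies equivariant line bundles.

If $V\subset\mathcal H$ is finite dimensional, with weights $v^{j}$, then $K^0_S(\mathbb P(V))$ is $R[X]/\prod(X-v^{j})$, where $X$ is the tautological bundle. The group $K_0^S(\mathbb P(V))$ is its $R$-linear dual. Pairing with the powers $X^k$ and passing to the colimit therefore gives
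$$K_0^S(\mathbb P(\mathcal H))\cong\cA,\qquad K_1^S(\mathbb P(\mathcal H))=0 .$$
The Pontryagin product is the pointwise product of functions. The map classifying $L$ sends $f\in B_S$ to the function $f^\natural(k)=\tau^k(f)$.

The twisting $\tau(1)$ is represented by an equivariant bundle $\widetilde G\ra G$ with fibre $\mathbb P(\mathcal H)$ \cite{AS}. Nonequivariantly, $\widetilde G$ is the 3-connected cover of $G$. The pullback of $\tau(1)$ to $\widetilde G$ is canonically trivial, and hence so is the pullback of every $\tau(k)$. We obtain pushforward maps
$$\pi_k:K_*^S(\widetilde G)\ra K_*^{S,\tau(k)}(G).$$

The first stage of the bar filtration of $G$ is $\Sigma\Omega G$. Over it, $\widetilde G$ is glued from two trivial bundles by tensoring with $L$. Call the restricted bundle $\widetilde G_1$. The Mayer--Vietoris sequences for $\widetilde G_1$ and for the twisted $K$-homology of $\Sigma\Omega G$ give a commutative diagram with exact rows
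\begin{equation}\label{mv}
\begin{array}{ccccc}
K_1^S(\widetilde G_1)&\longrightarrow& I_S\otimes_R\cA&\xrightarrow{\ f\otimes a\,\mapsto\, f^\natural a\ }&\cA\\[2pt]
\downarrow&&\downarrow&&\downarrow\\[2pt]
K_1^{S,\tau(k)}(\Sigma\Omega G)&\longrightarrow& I_S&\xrightarrow{\qquad\tau^k\qquad}&R .
\end{array}
\end{equation}
The left vertical map is $\pi_k$, and the other two evaluate functions at $k$. The lower left group is the group of $d^1$-cycles in filtration $1$ of \eqref{ss}.

\begin{proof}[Proof of Theorem~\ref{branes}]
Choose $f_i\in I_S$ with $df_i=\xi_i$. By Proposition~\ref{lattice} we can also choose $g\in I_S$ with $\ell(dg)=1$. Put
$$z_i=f_i\otimes g^\flat-g\otimes f_i^\flat\ \in\ I_S\otimes_R\cA .$$
For every $f\in I_S$ we have $Df^\natural(k)=(q^{rk}-1)f^\flat(k)$. So $f_i^\natural g^\flat=g^\natural f_i^\flat$, and $z_i$ lifts to a class $\tilde z_i\in K_1^S(\widetilde G_1)$. None of these choices involves the level.

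By \eqref{mv}, the class $\pi_k(\tilde z_i)$ has filtration $1$ and is represented in $\Tor_1$ by $g^\flat(k)f_i-f_i^\flat(k)g$. By \eqref{cong}, the image of this element in $U/C_kU$ is
$$\ell(dg)\,df_i-\ell(df_i)\,dg=\xi_i .$$
Lemma~\ref{tor} now shows that $\pi_k(\tilde z_i)$ is the generator $x_i$ of section~\ref{secproof}, for every $k$.

Each $\tilde z_i$ comes from a finite $S$-complex mapping to $\widetilde G$. By the theorem of Baum, Oyono-Oyono, Schick, and Walter~\cite{BOSW}, every equivariant $K$-homology class of a finite $S$-complex is represented by a closed $\Spinc$ $S$-manifold with an $S$-vector bundle. A map from such a manifold to $\widetilde G$ gives a map to $G$ together with a trivialization of the pullback of $\tau(1)$. Adding $k$ times this trivialization to the $\Spinc$ structure gives a $\tau(k)$-twisted $\Spinc$ structure, in the sense of~\cite[\S5.1]{D}. The class of the resulting twisted cycle is $\pi_k(\tilde z_i)$.

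For the last assertion, forget the action. By the Conner--Floyd theorem~\cite{CF}, the map $MU_*(\widetilde G)\ra K_*(\widetilde G)$ is surjective. So the image of $\tilde z_i$ in $K_1(\widetilde G)$ is a sum of fundamental classes of closed stably complex manifolds. Multiplying by copies of $\CP^1$, we may give these manifolds a common dimension.
\end{proof}

Pontryagin products of fundamental classes are represented by product manifolds, mapped to $G$ by multiplication. So the products of the $M_i$ carry a basis of all the charges, at every level.

\subsection{The Unitary Groups}\label{secunitary}

\begin{proof}[Proof of Proposition~\ref{unitary}]
We work nonequivariantly. By~\cite[\S4.2]{D}, the ring $K_0(\Omega SU(n+1))$ is polynomial on the classes $b_i=\gamma_*[\CP^i]-1$, for $1\le i\le n$, and $\tau^k(b_i)=\binom{k+i}i-1$. Let $\overline U$ be its module of indecomposables, with basis $db_1,\dots,db_n$.

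Differentiating $\tau^k$ at $k=0$ gives a linear map $\delta:\overline U\ra\Q$, with $\delta(db_i)=1+\frac12+\dots+\frac1i$. The image of the span of $db_1,\dots,db_i$ is generated by $1/\lcm(1,\dots,i)$. So the direct summand $\ker\delta$ has a triangular basis, whose leading terms are $m_i\,db_i$ for $2\le i\le n$, where
$$m_i=\frac{\lcm(1,\dots,i)}{\lcm(1,\dots,i-1)}=\gcd_{0<a<i}\binom ia .$$
Both expressions equal $p$ if $i$ is a power of a prime $p$, and $1$ otherwise. Any elements of $\ker\delta$ with these leading terms form a basis.

Let $\phi:\CP^a\times\CP^b\ra\Omega SU(n+1)$ be adjoint to the map defining $M_{a,b}$. Multiplication of polynomials $\CP^a\times\CP^b\ra\CP^{a+b}$ pulls $\mathcal O(1)$ back to $\mathcal O(1,1)$, so $\phi^*L$ is trivial. A trivialization gives $M_{a,b}$ a twisted $\Spinc$ structure at every level. Its class is the suspension of
$$y_{a,b}=\phi_*[\CP^a\times\CP^b]-1,$$
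so it has filtration $1$ and is represented in $\Tor_1$ by $y_{a,b}$. Since $\phi^*L$ is trivial, $\tau^k(y_{a,b})=0$ for all $k$, and $dy_{a,b}\in\ker\delta$.

The leading term of $dy_{a,b}$ is the class of $\phi$ in the indecomposables of $H_{2(a+b)}(\Omega SU(n+1))$. This class is additive under pointwise products of maps. The factors $\gamma_f^{-1}$ and $\gamma_g^{-1}$ contribute nothing, since they factor through manifolds of smaller dimension. Multiplication of polynomials has degree $\binom{a+b}a$. So the leading term is $\binom{a+b}a\,db_{a+b}$.

The elements $\sum_a u_{i,a}\,dy_{a,i-a}$ are therefore a basis of $\ker\delta$. Put $c=c(G,k)$. Their reductions span a direct summand of rank $n-1$ in $\overline U/c\overline U$. They lie in $\Tor_1$, which is also a direct summand of rank $n-1$, by the nonequivariant form of Lemma~\ref{tor}. So they are a basis of $\Tor_1$, and the manifolds represent exterior generators.

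For $SU(3)$ the only manifold is $M_{1,1}$. Its map to $SU(3)$ is constant where $z=1$, $f=1$, or $g=1$. It therefore factors through the degree one map to $S^1\wedge\CP^1\wedge\CP^1=S^5$.
\end{proof}

For $SU(n+1)$ the circle $S$ acts on polynomials, up to a scalar, by rescaling the variable. Multiplication of polynomials commutes with this action, so the manifolds $M_{a,b}$ are themselves $S$-invariant.

\subsection{The Symplectic Generating Varieties}\label{secsp}

Let $\vartheta_i\in K_0(\Omega Sp(n))$ be the fundamental class of the subvariety $Sp(i)/U(i)$ of the Bott generating variety. Douglas~\cite[\S4.3]{D} conjectured that the classes $\vartheta_i-1$, for $1\le i\le n$, are polynomial generators. They would then be natural candidates for the classes $f$ used above.

\begin{propos}
For $n\ge3$ the classes $\vartheta_1,\dots,\vartheta_n$ do not generate $K_0(\Omega Sp(n))$, even rationally.
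\end{propos}

\begin{proof}
The Chern character identifies the rationalized ring with $\Q[w_1,w_3,\dots,w_{2n-1}]$, where $w_j$ is primitive of degree $2j$. The class $\vartheta_i$ comes from $\Omega Sp(i)$, so it involves only $w_1,\dots,w_{2i-1}$. If the $\vartheta_i$ generated, their Jacobian determinant $\prod_i\partial\vartheta_i/\partial w_{2i-1}$ would be a nonzero constant. In particular $\partial\vartheta_3/\partial w_5$ would be constant.

Let $s_j\in H^{2j}(\Omega Sp(n);\Q)$ be the pullback of the power sum class on $\Omega SU\simeq BU$. It is primitive, so for odd $j$ it acts on homology as a multiple of $\partial/\partial w_j$. It is thus enough to show that $s_1s_5$ pairs nontrivially with the twelve-dimensional manifold $Sp(3)/U(3)$.

On this manifold $s_j$ restricts, up to sign, to the power sum of the tautological bundle of rank $3$. Its Chern classes satisfy $c_1^2=2c_2$, $c_2^2=2c_1c_3$, and $c_3^2=0$. Newton's formula gives
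$$s_5=c_1^5-5c_1^3c_2+5c_1c_2^2+5c_1^2c_3-5c_2c_3=(16-40+20+10-5)\,c_2c_3=c_2c_3 .$$
So $s_1s_5=\pm c_1c_2c_3$, which generates the top cohomology group.
\end{proof}

\end{document}
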